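\documentclass[12pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pt}{\bullet}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Chromatic Symmetric Functions Determine\\ Almost No Higher-Dimensional Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley asked whether a tree is determined by its chromatic symmetric function. We study the same question for the $s$-chromatic symmetric functions of higher-dimensional trees, and show that here a typical tree is not determined. For every $d\geq 2$, all but an exponentially small fraction of $d$-trees share these functions, simultaneously for all $s>(d+1)/2$, with exponentially many other $d$-trees. The same holds for the top function of $d$-dimensional hypertrees when $d\geq 3$, and there are exponentially many counterexamples when $d=2$. All the examples come from one cyclic rearrangement of three rooted pieces. We prove that no rearrangement of this kind exists at an edge of an ordinary tree. We also prove that a tree is determined by its chromatic symmetric function together with that of any one leaf-deleted subtree. Stanley's original question remains open.
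\end{abstract}

\section{Introduction}

The \emph{$s$-chromatic symmetric function} $\Psi_s(\Gamma)$ of a simplicial complex $\Gamma$ enumerates the vertex colorings with no monochromatic face of dimension $s$. Benedetti, Hallam and Machacek~\cite{BHM} obtained these functions from a family of characters on a Hopf algebra of simplicial complexes, in the framework of~\cite{ABS}, and investigated which features of $\Gamma$ they record. When $\Gamma$ is a graph, $\Psi_1(\Gamma)$ is Stanley's chromatic symmetric function~\cite{St95}.

The best known problem on the strength of these invariants is Stanley's question of whether $\Psi_1$ distinguishes trees. The answer is yes for spiders~\cite{MMW}, caterpillars~\cite{LS}, trees of diameter at most five~\cite{GOT} and trees with at most $29$ vertices~\cite{HJ}; see~\cite{OT} for a recent account. It is also yes for rooted trees and a rooted form of the invariant~\cite{AMZ,LW}. This last fact separates $\Psi_1$ from the characteristic polynomial. Schwenk~\cite{Sch} found two rooted trees that can be exchanged inside any tree without changing its spectrum, and concluded that almost every tree has a cospectral mate.

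We consider two standard notions of a tree of dimension $d$. In a \emph{$d$-tree} the facets are glued along faces of codimension one, and in a \emph{$d$-hypertree} they are glued at vertices. Both are ordinary trees when $d=1$. The earlier results on the distinguishing problem that we know of for $d>1$ are individual examples in dimension two. Machacek~\cite{Ma} found non-isomorphic $2$-hypertrees with the same $\Psi_2$, and $2$-trees with the same $\Psi_1$ appear in~\cite{KNSV}. Such examples leave open whether failure is rare or typical.

Our main result, Theorem~\ref{main}, is that it is typical. For every $d\geq 2$, almost every $d$-tree has exponentially many mates with the same $\Psi_s$ for all $s>(d+1)/2$. For every $d\geq 3$, almost every $d$-hypertree has exponentially many mates with the same $\Psi_d$. The overall strategy is Schwenk's. The new ingredient is a cyclic rearrangement of three rooted pieces, similar in spirit to Tutte's rotors~\cite{Tu}. We do not answer Stanley's question itself. In dimension one we prove instead a rigidity theorem, which rules out such rearrangements and shows that one additional function always determines a tree.

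Section~\ref{basics} defines the two kinds of trees and gives recursions for their symmetric functions. Section~\ref{cyclic} presents the rearrangement and the resulting identities. In Section~\ref{almost} we pass from a single identity to almost all trees. Section~\ref{dimone} treats ordinary trees and ends with the cases that remain open.

\section{Trees in higher dimensions}\label{basics}

\subsection{Colorings}

Let $\P$ be the set of positive integers and let $s\in\P$. A map $f:V(\Gamma)\to\P$ is an \emph{$s$-simplicial coloring} if no face of $\Gamma$ has more than $s$ vertices of one color. We put
$$
\Psi_s(\Gamma)=\sum_f\prod_{v\in V(\Gamma)}x_{f(v)},
$$
summing over these colorings. This is the function $\Psi_{\zeta_s}(\Gamma)$ of~\cite{BHM}. Let $F_s(\Gamma)$ be the set of faces of dimension $s$. For $E\subseteq F_s(\Gamma)$, let $\lambda(E)$ list the sizes of the components of the hypergraph $(V(\Gamma),E)$. Inclusion--exclusion gives the power sum expansion
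\begin{equation}\label{eq:p}
\Psi_s(\Gamma)=\sum_{E\subseteq F_s(\Gamma)}(-1)^{|E|}p_{\lambda(E)};
\end{equation}
see~\cite[Theorem 3.4]{St98} and~\cite[Equation (4)]{BHM}.

\subsection{Hypertrees}

A \emph{$d$-hypertree} is a pure complex of dimension $d$ whose vertex--facet incidence graph is a tree. Thus its facets form a $(d+1)$-uniform hypertree in the sense of~\cite{Ma,Ta}. Its \emph{size} is the number $m$ of facets, and it has $dm+1$ vertices. We also allow the single vertex $\pt$, which has size $0$. For a $d$-hypertree $\Gamma$ we write $X_\Gamma=\Psi_d(\Gamma)$.

A \emph{rooted} hypertree has a distinguished vertex. We use three operations on rooted hypertrees.
\begin{itemize}
\item The \emph{wedge} $R\vee R'$ is obtained by identifying the two roots.
\item The unrooted hypertree $[R_0,\dots,R_d]$ is obtained by joining the roots of $R_0,\dots,R_d$ with a new facet.
\item The \emph{branch} $\br{R_1,\dots,R_d}$ is $[\pt,R_1,\dots,R_d]$, rooted at its first entry.
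\end{itemize}
A shorter list is always padded with copies of $\pt$, and we abbreviate $\br{R}$ to $R^+$. Up to isomorphism, every rooted hypertree is the wedge of a unique multiset of branches, and every branch comes from a unique multiset $\{R_1,\dots,R_d\}$.

For a rooted hypertree $R$, define $g_R\in\Q[p_1,p_2,\dots][z]$ by changing~\eqref{eq:p}, with $s=d$, so that the component containing the root contributes $z^j$ in place of $p_j$. For graphs this is, up to normalization, the rooted polynomial of~\cite{AMZ,Pa}. Let $L$ be the $\Q[p_1,p_2,\dots]$-linear map with $L(z^j)=p_j$ for $j\geq 1$. Then $X_R=L(g_R)$.

\begin{lem}\label{hyprec}
For rooted $d$-hypertrees we have
\begin{align}
g_{R\vee R'}&=z^{-1}g_R\,g_{R'},\label{eq:wedge}\\
g_{\br{R_1,\dots,R_d}}&=z\Big(\prod_{i=1}^dX_{R_i}-\prod_{i=1}^dg_{R_i}\Big),\label{eq:branch}\\
X_{[R_0,\dots,R_d]}&=\prod_{i=0}^dX_{R_i}-L\Big(\prod_{i=0}^dg_{R_i}\Big).\label{eq:facet}
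\end{align}
\end{lem}

\begin{proof}
A set of facets of $R\vee R'$ consists of a set of facets of $R$ and a set of facets of $R'$. The two root components merge and have one vertex in common, which gives~\eqref{eq:wedge}. For~\eqref{eq:branch} and~\eqref{eq:facet}, split the sum according to whether $E$ contains the new facet. If it does not, the pieces contribute independently. If it does, the sign changes and the root components of all the pieces merge into one.
\end{proof}

\subsection{$d$-trees}

Call a face of dimension $d-1$ a \emph{ridge}. A \emph{$d$-tree}~\cite{BP} is a complex built from a single ridge by repeatedly adding a $d$-simplex that consists of an existing ridge and a new vertex. Its \emph{size} is the number $m$ of simplices added, and it has $dm+1$ ridges. It is well known that the construction can be started from any of its ridges (see~\cite{Ro}).

A \emph{rooted} $d$-tree has a distinguished ridge whose vertices $(v_1,\dots,v_d)$ are ordered, and isomorphisms must respect this order. The wedge $R\vee R'$ is obtained by identifying the ordered roots. To form the branch $\br{R_1,\dots,R_d}$, start with a simplex $\{v_1,\dots,v_d,u\}$ rooted at $(v_1,\dots,v_d)$. Then, for each $i$, identify the root of $R_i$ with $(v_1,\dots,v_{i-1},u,v_{i+1},\dots,v_d)$. Building a rooted $d$-tree from its root shows that it is the wedge of a unique multiset of branches. Every branch comes from a unique \emph{ordered} tuple $(R_1,\dots,R_d)$.

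For $\kappa\in\P^d$, let
$$
w^s_R(\kappa)=\sum_f\ \prod_{v\notin\{v_1,\dots,v_d\}}x_{f(v)},
$$
where $f$ runs over the $s$-simplicial colorings of $R$ with $f(v_i)=\kappa_i$ for all $i$. Then
\begin{equation}\label{eq:total}
\Psi_s(R)=\sum_\kappa x_{\kappa_1}\cdots x_{\kappa_d}\,w^s_R(\kappa).
\end{equation}

\begin{lem}\label{drec}
For rooted $d$-trees we have $w^s_{R\vee R'}(\kappa)=w^s_R(\kappa)\,w^s_{R'}(\kappa)$ and
$$
w^s_{\br{R_1,\dots,R_d}}(\kappa)=\sum_c x_c\prod_{i=1}^d w^s_{R_i}(\kappa_1,\dots,\kappa_{i-1},c,\kappa_{i+1},\dots,\kappa_d),
$$
where $c$ runs over the colors such that no color occurs more than $s$ times in $(\kappa_1,\dots,\kappa_d,c)$.
\end{lem}

\begin{proof}
Every face of $R\vee R'$ lies in $R$ or in $R'$. Every face of the branch lies in the new simplex or in some $R_i$. So the pieces are colored independently once the colors of the root, and in the second case the color $c$ of $u$, are fixed.
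\end{proof}

\section{A cyclic rearrangement}\label{cyclic}

\subsection{Identities for hypertrees}

Given rooted $d$-hypertrees $A$, $B$ and $C$, with $d\geq 1$, define
\begin{equation}\label{eq:triples}
\begin{aligned}
R_1&=A^+\vee B, &\qquad R_2&=B^+\vee C, &\qquad R_3&=C^+\vee A,\\
R'_1&=A\vee B^+, & R'_2&=B\vee C^+, & R'_3&=C\vee A^+.
\end{aligned}
\end{equation}

\begin{lem}\label{triples}
The hypertrees in~\eqref{eq:triples} have the following properties.
\begin{itemize}
\item[(a)] For each $i$, $R_i$ and $R_i'$ are isomorphic as unrooted hypertrees.
\item[(b)] $R_1\vee R_2\vee R_3$ and $R'_1\vee R'_2\vee R'_3$ are isomorphic as rooted hypertrees.
\item[(c)] If $A,B,C$ have sizes $a<b<c$, then $R_1,R_2,R_3$ have distinct positive sizes, and $R_3$ and $R'_3$ are not isomorphic as rooted hypertrees.
\end{itemize}
\end{lem}

\begin{proof}
Forgetting the root turns both $A^+\vee B$ and $A\vee B^+$ into $[A,B]$, and similarly for the other two pairs. This is (a). Both sides of (b) are the wedge of $A,B,C,A^+,B^+,C^+$. In (c) the sizes are $a+b+1$, $b+c+1$ and $a+c+1$. The root of $R_3$ carries the branch $C^+$, of size $c+1$, while every branch at the root of $R_3'$ has size at most $\max(c,a+1)=c$.
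\end{proof}

The right sides of~\eqref{eq:branch} and~\eqref{eq:facet} depend on the pieces only through their unrooted types and their wedge. Lemma~\ref{triples} therefore gives the following identities.

\begin{thm}\label{hypid}
Let $A,B,C$ be rooted $d$-hypertrees of sizes $a<b<c$.
\begin{itemize}
\item[(a)] If $d\geq 2$, then $\Gamma=[R_1,R_2,R_3]$ and $\Gamma'=[R'_1,R'_2,R'_3]$ are not isomorphic, and $X_\Gamma=X_{\Gamma'}$.
\item[(b)] If $d\geq 3$, then the branches $Y=\br{R_1,R_2,R_3}$ and $Y'=\br{R'_1,R'_2,R'_3}$ are not isomorphic as rooted hypertrees, and $g_Y=g_{Y'}$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{triples}(a) gives $X_{R_i}=X_{R'_i}$ for each $i$. Lemma~\ref{triples}(b) and~\eqref{eq:wedge} give $g_{R_1}g_{R_2}g_{R_3}=g_{R'_1}g_{R'_2}g_{R'_3}$. The padding is the same on both sides, so the two identities follow from~\eqref{eq:facet} and~\eqref{eq:branch}.

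By Lemma~\ref{triples}(c), the multisets $\{R_1,R_2,R_3\}$ and $\{R'_1,R'_2,R'_3\}$ of rooted hypertrees are different. Hence $Y$ and $Y'$ are not isomorphic.

For $\Gamma$ and $\Gamma'$ it is now enough to show that any isomorphism matches the new facets. Let $F$ be the new facet of $\Gamma$. Removing $F$ from the list of facets leaves components of size at most $b+c+1$. If we remove any other facet, the component containing $F$ also contains two of the $R_i$. Its size is therefore at least
$$
1+(a+b+1)+(a+c+1)>b+c+1 .
$$
So $F$ is the unique facet whose removal minimizes the size of the largest component, and the same is true in $\Gamma'$.
\end{proof}

\begin{ex}\label{paths}
Let $P_0=\pt$ and $P_{j+1}=P_j^+$. Thus $P_j$ is a path of $j$ facets rooted at one end, and $P_i\vee P_j$ is a path of $i+j$ facets. Taking $(A,B,C)=(P_0,P_1,P_2)$ gives the pieces in Table~\ref{tab}. Each row uses the lengths $0,1,1,2,2,3$, and in each row they are paired so as to have sums $2,4,3$. The resulting hypertrees have size $10$, so for $d=2$ they have $21$ vertices.
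\end{ex}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $i=1$ & $i=2$ & $i=3$\\ \hline
$R_i$ & $P_1\vee P_1$ & $P_2\vee P_2$ & $P_3\vee P_0$\\ \hline
$R'_i$ & $P_0\vee P_2$ & $P_1\vee P_3$ & $P_2\vee P_1$\\ \hline
\end{tabular}
\caption{The smallest instance of the rearrangement.}\label{tab}
\end{table}

\begin{cor}\label{many}
Let $d\geq 2$ and $c\geq 2$, and let $h_c$ be the number of isomorphism classes of rooted $d$-hypertrees of size $c$. At least $h_c$ of the $d$-hypertrees of size $2c+6$ are not determined by $\Psi_d$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{hypid}(a) with $A=P_0$, $B=P_1$ and $C$ arbitrary of size $c$. As in its proof, $\Gamma$ determines the new facet. It therefore determines $R_3=C^+$, the unique piece of size $c+1$. So different choices of $C$ give different hypertrees $\Gamma$.
\end{proof}

The proof of Proposition~\ref{count} below shows that $h_c$ grows exponentially.

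\subsection{Identities for $d$-trees}

Let $d\geq 2$, and let $T$ be an ordinary tree with root $r$. Write $\Sigma=\{v_1,\dots,v_{d-1}\}$, and let $\Sigma*T$ be the complex whose faces are the unions of a subset of $\Sigma$ and a face of $T$. Adding the vertices of $T$ in order of their distance from $r$ shows that $\Sigma*T$ is a $d$-tree, with one facet for each edge of $T$. We root it at $(v_1,\dots,v_{d-1},r)$. It is a branch when $r$ has degree one. It determines the rooted tree $T$, which is the link of $\Sigma$.

Let $I^0_T(t)$ and $I^1_T(t)$ count the independent sets of $T$ that respectively avoid and contain $r$, by their number of vertices other than $r$.

\begin{lem}\label{cone}
If $s>(d+1)/2$, then $w^s_{\Sigma*T}$ depends only on $I^0_T$, $I^1_T$ and the number $e$ of edges of $T$.
\end{lem}

\begin{proof}
Fix $\kappa$, and let $j_a$ be the number of vertices of $\Sigma$ with color $a$. A face of $T$ has at most two vertices, so a color $a$ with $j_a\leq s-2$ imposes no condition. Since $2(s-1)>d-1$, at most one color has $j_a\geq s-1$. If there is no such color, then $w^s_{\Sigma*T}(\kappa)=p_1^e$.

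Otherwise let $a$ be that color. If $j_a>s$ there are no colorings. If $j_a=s$, then no vertex of $T$ may receive the color $a$, so the value is $0$ when $\kappa_d=a$ and $(p_1-x_a)^e$ when $\kappa_d\neq a$. If $j_a=s-1$, the only condition is that the vertices of $T$ with color $a$ form an independent set. The value is then
$$
(p_1-x_a)^e\,I^\varepsilon_T\Big(\frac{x_a}{p_1-x_a}\Big),
$$
where $\varepsilon=1$ if $\kappa_d=a$ and $\varepsilon=0$ if not.
\end{proof}

\begin{thm}\label{did}
For every $d\geq 2$ there are two non-isomorphic branches $Y$ and $Y'$ of size $13$ among the rooted $d$-trees such that $w^s_Y=w^s_{Y'}$ for all $s>(d+1)/2$.
\end{thm}

\begin{proof}
Both $I^0$ and $I^1$ are multiplicative under wedges of rooted trees. Moreover
$$
I^0_{T^+}=I^0_T+tI^1_T\qquad\text{and}\qquad I^1_{T^+}=I^0_T .
$$
The first of these is the independence polynomial $I_T$, which does not depend on the root of $T$.

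Let $R_i$ and $R'_i$ be the ordinary trees given by Example~\ref{paths} in dimension one. Put $W=R_1^+\vee R_2^+\vee R_3^+$, and define $W'$ in the same way from the $R_i'$. Then
$$
I^0_W=I_{R_1}I_{R_2}I_{R_3}\qquad\text{and}\qquad I^1_W=I^0_{R_1\vee R_2\vee R_3}.
$$
Parts (a) and (b) of Lemma~\ref{triples} show that $I^0_W=I^0_{W'}$ and $I^1_W=I^1_{W'}$. Part (c) shows that $W$ and $W'$ are not isomorphic as rooted trees. The same statements then hold for $W^+$ and $(W')^+$, which have $13$ edges. By Lemma~\ref{cone} we may take $Y=\Sigma*W^+$ and $Y'=\Sigma*(W')^+$.
\end{proof}

\section{Almost all trees}\label{almost}

The two kinds of trees can be counted together. Let $d\geq 2$ and let $G$ be a group of permutations of $\{1,\dots,d\}$. Define recursively a \emph{$G$-tree} to be a finite multiset of branches, and a \emph{branch} $\br{R_1,\dots,R_d}$ to be a $G$-orbit of $d$-tuples of $G$-trees. We write $\vee$ for the sum of multisets and $\pt$ for the empty multiset, and we identify a branch with a one-element multiset. Size is additive under $\vee$, and the size of a branch is one more than the total size of its entries.

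By Section~\ref{basics}, the isomorphism classes of rooted $d$-hypertrees are the $G$-trees for the full symmetric group. Those of rooted $d$-trees are the $G$-trees for the trivial group. A \emph{congruence} is an equivalence relation on $G$-trees that preserves size and is compatible with $\vee$ and $\br{\cdots}$.

The next statement is a quantitative form of Schwenk's argument~\cite{Sch}. Its proof uses the classical analysis of P\'olya's equation for rooted trees (see~\cite[Section VII.5]{FS}).

\begin{prop}\label{count}
Let $h_m$ be the number of $G$-trees of size $m$. Suppose that a congruence identifies two distinct branches $Y$ and $Y'$. Then there is $\theta<1$ such that, for all large $m$, the $G$-trees of size $m$ fall into at most $\theta^mh_m$ classes.
\end{prop}

\begin{proof}
Let $\ell$ be the common size of $Y$ and $Y'$. Call a $G$-tree \emph{reduced} if $Y'$ does not occur as a branch at any level of it. Both $Y$ and all entries of $Y'$ are reduced, by comparison of sizes. Every $G$-tree is congruent to a reduced one, by induction on size: reduce the entries of each branch, and if the resulting branch is $Y'$, replace it by $Y$. It therefore suffices to bound the number $\tilde h_m$ of reduced $G$-trees of size $m$.

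Let $H(x)=\sum h_mx^m$ and $\tilde H(x)=\sum\tilde h_mx^m$. Let $b(x)$ and $\tilde b(x)$ be the generating functions of branches and of reduced branches, and let $Z(t_1,\dots,t_d)$ be the cycle index of $G$. P\'olya's theorem gives
\begin{align*}
H(x)&=\exp\sum_{k\geq 1}\frac{b(x^k)}{k}, & b(x)&=x\,Z\big(H(x),H(x^2),\dots,H(x^d)\big),\\
\tilde H(x)&=\exp\sum_{k\geq 1}\frac{\tilde b(x^k)}{k}, & \tilde b(x)&=x\,Z\big(\tilde H(x),\tilde H(x^2),\dots,\tilde H(x^d)\big)-x^\ell .
\end{align*}

We first determine the growth of $h_m$. Let $\rho$ be the radius of convergence of $H$. A $G$-tree of size $m$ can be encoded by a plane tree with $(d+1)m$ edges, so $h_m\leq 4^{(d+1)m}$ and $\rho>0$. The branches $\br{R,\pt,\dots,\pt}$ are distinct for distinct $R$. For $0<x<\rho$ we thus have $b(x)\geq xH(x)$, and hence
$$
x\leq\frac{\log H(x)}{H(x)} .
$$
It follows that $\rho\leq 1/e$ and that $H(\rho)$ is finite. The map $(R,R')\mapsto\br{R,R',\pt,\dots,\pt}$ is at most two-to-one, so $h_{i+j+1}\geq h_ih_j/2$. Thus the sequence $h_{m-1}/2$ is supermultiplicative, and Fekete's lemma gives
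\begin{equation}\label{eq:growth}
\lim_{m\to\infty}h_m^{1/m}=1/\rho .
\end{equation}

We now show that $\tilde H$ has radius of convergence greater than $\rho$. Put
\begin{align*}
\Phi(x,y)&=\exp\Big(x\,Z\big(y,H(x^2),\dots,H(x^d)\big)+\sum_{k\geq 2}\frac{b(x^k)}{k}\Big),\\
\tilde\Phi(x,y)&=\exp\Big(x\,Z\big(y,\tilde H(x^2),\dots,\tilde H(x^d)\big)-x^\ell+\sum_{k\geq 2}\frac{\tilde b(x^k)}{k}\Big).
\end{align*}
Both functions are analytic for $|x|<\sqrt\rho$ and all $y$, and $\rho<\sqrt\rho$. For $0\leq x\leq\rho$ we have $H(x)=\Phi(x,H(x))$ and $\tilde H(x)=\tilde\Phi(x,\tilde H(x))$.

Differentiating the first equation on $(0,\rho)$ gives $H'=\Phi_x+\Phi_yH'$. Since $\Phi_x\geq 0$ and $H'>0$, we get $\Phi_y(x,H(x))\leq 1$. Let $Z_1=\partial Z/\partial t_1$, a nonzero polynomial with nonnegative coefficients. Letting $x$ tend to $\rho$ yields
$$
\rho\,H(\rho)\,Z_1\big(H(\rho),\dots,H(\rho^d)\big)\leq 1 .
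$$
We have $\tilde H(\rho^k)\leq H(\rho^k)$ for all $k$, and $\tilde H(\rho)<H(\rho)$ because $Y'$ is not reduced. Therefore
$$
\tilde\Phi_y\big(\rho,\tilde H(\rho)\big)=\rho\,\tilde H(\rho)\,Z_1\big(\tilde H(\rho),\dots,\tilde H(\rho^d)\big)<1 .
$$
By the implicit function theorem, the equation $y=\tilde\Phi(x,y)$ has a unique solution near the point $(\rho,\tilde H(\rho))$, and this solution is analytic in $x$. By continuity it agrees with $\tilde H$ on an interval to the left of $\rho$. So $\tilde H$ extends analytically to $\rho$. Its coefficients are nonnegative, and Pringsheim's theorem shows that its radius of convergence exceeds $\rho$. Together with~\eqref{eq:growth}, this gives $\tilde h_m\leq\theta^mh_m$ for some $\theta<1$ and all large $m$.
\end{proof}

We can now prove the main result. All trees in it are unrooted and are counted up to isomorphism.

\begin{thm}\label{main}
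For each $d\geq 2$ there is $c>0$ such that the following statements hold for all large $m$.
\begin{itemize}
\item[(a)] All but a fraction at most $e^{-cm}$ of the $d$-trees $\Gamma$ of size $m$ have the following property. There are more than $e^{cm}$ pairwise non-isomorphic $d$-trees $\Gamma'$ of size $m$ such that
$$
\Psi_s(\Gamma')=\Psi_s(\Gamma)\qquad\text{for all } s>(d+1)/2 .
$$
\item[(b)] If $d\geq 3$, then all but a fraction at most $e^{-cm}$ of the $d$-hypertrees $\Gamma$ of size $m$ have the following property. There are more than $e^{cm}$ pairwise non-isomorphic $d$-hypertrees $\Gamma'$ of size $m$ such that $\Psi_d(\Gamma')=\Psi_d(\Gamma)$.
\end{itemize}
\end{thm}

\begin{proof}
In case (a), call two rooted $d$-trees of the same size equivalent if they have the same $w^s$ for all $s>(d+1)/2$. This is a congruence by Lemma~\ref{drec}, and it identifies two distinct branches by Theorem~\ref{did}. In case (b), call two rooted hypertrees of the same size equivalent if they have the same $g$. This is a congruence by~\eqref{eq:wedge}, \eqref{eq:branch} and the identity $X_R=L(g_R)$. It identifies two distinct branches by Theorem~\ref{hypid}(b).

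In both cases equivalent rooted trees have the same value of the invariant in the statement, by~\eqref{eq:total} and by $X_R=L(g_R)$. Let $t_m$ be the number of unrooted trees of size $m$. Each has at most $d!\,(dm+1)$ rootings, so $h_m\leq d!\,(dm+1)\,t_m$. By Proposition~\ref{count}, for large $m$ the invariant takes at most $d!\,(dm+1)\,\theta^m\,t_m$ values on trees of size $m$.

Choose $c>0$ with $\theta e^{2c}<1$, using the larger of the two constants $\theta$ when $d\geq3$. The number of trees whose value is taken by at most $e^{cm}$ trees is then at most
$$
e^{cm}\,d!\,(dm+1)\,\theta^m\,t_m\leq e^{-cm}\,t_m
$$
for all large $m$.
\end{proof}

\begin{rem}
In a $d$-hypertree with $n$ vertices, $\lambda(E)$ has $n-d|E|$ parts, so there is no cancellation in~\eqref{eq:p} for $s=d$. Hence the mates in Theorem~\ref{main}(b) have the same multiset of partitions $\lambda(E)$. They therefore remain indistinguishable if we allow all colorings and record the number of monochromatic facets with an extra variable.
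\end{rem}

\section{Dimension one}\label{dimone}

The rearrangement in Section~\ref{cyclic} moves three pieces, and an edge has only two ends. It is natural to ask whether some other rearrangement of two pieces could answer Stanley's question in the negative. In this section we show that none can. All trees are now ordinary trees.

For a tree $T$, put
$$
S_T(z,t)=\sum_U z^{|U|}\,t^{\partial U},
$$
where $U$ runs over the nonempty vertex sets of subtrees and $\partial U$ is the number of edges with exactly one end in $U$. For a rooted tree $R$, let $z\varphi_R$ be the same sum restricted to those $U$ that contain the root.

The first part of the next lemma is a form of a theorem of Martin, Morin and Wagner~\cite{MMW}. Results like the second part go back to Chaudhary and Gordon~\cite{CG}, and Eisenstein's criterion is used in this way in~\cite{LW}. We include the short proofs.

\begin{lem}\label{subtree}
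\begin{itemize}
\item[(a)] The function $X_T$ determines $S_T$.
\item[(b)] The polynomial $\varphi_R$ determines the rooted tree $R$.
\end{itemize}
\end{lem}

\begin{proof}
Marking one component in each term of~\eqref{eq:p} gives
$$
\sum_{j\geq 1}(-1)^{j-1}z^j\,\frac{\partial X_T}{\partial p_j}=\sum_U z^{|U|}\,\Psi_1(T-U).
$$
Now substitute $p_j=t(t-1)^{j-1}$. The function of a tree with $r$ vertices becomes
$$
\sum_E t^{r-|E|}(1-t)^{|E|}=t .
$$
The forest $T-U$ has $\partial U$ components, so the right side above becomes $S_T$. This proves (a).

For (b), note that $\varphi_\pt=1$, that $\varphi_{R\vee R'}=\varphi_R\varphi_{R'}$, and that $\varphi_{R^+}=t+z\varphi_R$. Hence $\varphi_R$ is monic in $z$ and is congruent to a power of $z$ modulo $t$. By Eisenstein's criterion at the prime $t$, each $\varphi_{R^+}$ is irreducible. Factoring $\varphi_R$ therefore yields the polynomials of the branches at the root, and the claim follows by induction on size.
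\end{proof}

\begin{thm}\label{rigid}
Let $A,B,R,R'$ be rooted trees with
$$
X_{A\vee R}=X_{A\vee R'}\qquad\text{and}\qquad X_{B\vee R}=X_{B\vee R'}.
$$
Then $A\cong B$ or $R\cong R'$ as rooted trees.
\end{thm}

\begin{proof}
A subtree of $A\vee R$ that avoids the root lies in $A$ or in $R$, and has the same boundary there. Thus
$$
S_{A\vee R}=(S_A-z\varphi_A)+(S_R-z\varphi_R)+z\varphi_A\varphi_R .
$$
Combining four instances of this formula, we get
$$
S_{A\vee R}-S_{A\vee R'}-S_{B\vee R}+S_{B\vee R'}=z(\varphi_A-\varphi_B)(\varphi_R-\varphi_{R'}).
$$
The left side vanishes by Lemma~\ref{subtree}(a). So $\varphi_A=\varphi_B$ or $\varphi_R=\varphi_{R'}$, and Lemma~\ref{subtree}(b) finishes the proof.
\end{proof}

The first consequence is that Lemma~\ref{triples} has no analogue with two pieces, even if isomorphism is weakened to equality of chromatic symmetric functions.

\begin{cor}
Let $R_1,R_2,R_1',R_2'$ be rooted trees such that $R_1\vee R_2\cong R'_1\vee R'_2$ as rooted trees, $X_{R_1}=X_{R'_1}$ and $X_{R_2}=X_{R'_2}$. Then $\{R_1,R_2\}=\{R'_1,R'_2\}$ as multisets of rooted trees. In particular $[R_1,R_2]\cong[R'_1,R'_2]$.
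\end{cor}

\begin{proof}
Sort the branches of the common wedge according to which $R_i$ and which $R'_j$ they belong to. This gives rooted trees $A,B,R,R'$ with
$$
R_1=A\vee R,\qquad R_2=B\vee R',\qquad R'_1=A\vee R',\qquad R'_2=B\vee R .
$$
Theorem~\ref{rigid} applies. If $R\cong R'$, then $R_i\cong R'_i$ for $i=1,2$. If $A\cong B$, then $R_1\cong R'_2$ and $R_2\cong R'_1$.
\end{proof}

The second consequence holds for every tree and every choice of leaf.

\begin{cor}
Let $v$ and $v'$ be leaves of the trees $T$ and $T'$. If $X_T=X_{T'}$ and $X_{T-v}=X_{T'-v'}$, then $T\cong T'$.
\end{cor}

\begin{proof}
Let $R=T-v$ and $R'=T'-v'$, rooted at the neighbors of $v$ and $v'$. Then $T=P_1\vee R$ and $T'=P_1\vee R'$. Apply Theorem~\ref{rigid} with $A=P_1$ and $B=\pt$.
\end{proof}

Besides Stanley's question, two cases are left open by Theorem~\ref{main}. The first is that of $2$-hypertrees. Corollary~\ref{many} gives exponentially many that are not determined by $\Psi_2$, but we do not know whether they form a positive proportion. The second concerns the remaining members of the family in~\cite{BHM}. We do not know whether the functions $\Psi_s$ for \emph{all} $s$ together determine almost all $d$-trees, or almost all $d$-hypertrees.

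\end{document}
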